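\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Short proofs of the Alon--Krivelevich--Sudakov theorems\\ on nearly regular induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Krivelevich and Sudakov proved that every $n$-vertex graph has an induced subgraph on $n^{\Omega(\eps^2/\ln(1/\eps))}$ vertices whose maximum degree is at most $1+\eps$ times its minimum degree. We prove this by one extremal choice and one edge count, and improve the exponent to $\Omega(\eps^2)$. We also give a proof, a few lines long, that some $n$-vertex graph has no regular induced subgraph on $\ee\sqrt n$ or more vertices.
\end{abstract}

\section{Introduction}

A graph is \emph{$c$-nearly regular} if its maximum degree is at most $c$ times its minimum degree. Let $f(n,c)$ be the largest integer such that every $n$-vertex graph has a $c$-nearly regular induced subgraph on at least $f(n,c)$ vertices. The problem of estimating $f(n,1)$ is due to Erd\H{o}s, Fajtlowicz and Staton (see \cite{Er}). The \emph{density} of a graph on $n\ge2$ vertices is its number of edges divided by $\binom n2$.

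\paragraph{Known results.}
Alon, Krivelevich and Sudakov \cite[Theorems 1.2--1.4]{AKS} proved the following for fixed sufficiently small $\eps>0$, fixed $0<p<1$, and sufficiently large $n$.
\begin{enumerate}
\item[(A)] Every $n$-vertex graph of density at least $p$ has a $(1+\eps)$-nearly regular induced subgraph whose order is at least
\[
\tfrac12(\eps/6)^{(144/\eps^2)\ln(1/p)}\,n=\tfrac12\,p^{144\ln(6/\eps)/\eps^2}\,n .
\]
\item[(B)] $f(n,1+\eps)\ge n^{\eps^2/(250\ln(1/\eps))}$.
\item[(C)] $f(n,1)=O(n^{1/2}\ln^{3/4}n)$.
\end{enumerate}
We regard (B), with its dense form (A), as the main theorem of \cite{AKS}. We know of no later improvement or different proof of either statement.

Statement (C) sharpened a bound $n^{1/2+o(1)}$ of Bollob\'as. (A version of \cite{AKS} on Alon's web page has $\ln^{1/4}n$ in place of $\ln^{3/4}n$.) Dyson and McKay \cite{DM} recently removed the logarithm, with two proofs. The simpler one gives $f(n,1)\le\sqrt{163n/9}\approx4.26\sqrt n$ for large $n$. A considerably longer one gives the best known bound, $f(n,1)\le(\sqrt{2\ee}+o(1))\sqrt n\approx2.33\sqrt n$.

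\paragraph{What is new.}
We give short proofs of stronger forms of (A), (B) and (C).

\begin{theorem}\label{lower}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Every graph with $n\ge2$ vertices and density at least $p>0$ has a $(1+\eps)$-nearly regular induced subgraph on at least $\frac23\,p^{27/\eps^2}n$ vertices.
\item[(b)] $f(n,1+\eps)\ge\frac12\,n^{\eps^2/28}$ for every $n\ge 2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{upper}
$f(n,1)<\ee\sqrt n$ for every $n\ge1$.
\end{theorem}

Theorem~\ref{lower}(a) implies (A), since $27<144\ln(6/\eps)$. Theorem~\ref{lower}(b) implies (B) for $\eps\le\frac12$ and large $n$, since then $28<250\ln(1/\eps)$. In both cases the logarithmic factor disappears from the exponent. Moreover, $\eps$ and $p$ may now depend on $n$.

Theorem~\ref{upper} implies (C) and the first bound of Dyson and McKay. Its constant is larger than their $\sqrt{2\ee}$, so here the contribution is the proof.

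The only results we quote are Bernoulli's inequality, Stirling's bound $k!\ge\sqrt{2\pi k}\,(k/\ee)^k$, and Tur\'an's theorem in the following form: an $n$-vertex graph of average degree $D$ has an independent set of size at least $n/(D+1)$.

\section{Proof of Theorem \ref{lower}}

The idea is to choose a subgraph whose minimum degree is almost equal to its average degree. The degrees above the average then have a very small total excess, so vertices of high degree are cheap to delete.

\begin{proof}[Proof of (a)]
Put $t=\eps/3$ and $\eta=t^2/3=\eps^2/27$. For a vertex set $U$ of the given graph $G$, let $e(U)$ be the number of edges of $G[U]$ and let $\rho(U)$ be its density. Among all sets with $|U|\ge2$,
\[
\text{choose $U$ to maximize }\ \rho(U)\,|U|^{\eta}.
\]
Write $m=|U|$ and $\rho=\rho(U)$, and let $d=\rho(m-1)$ be the average degree of $G[U]$. Comparison with $V(G)$ gives $m^\eta\ge\rho m^\eta\ge pn^\eta$. Hence $d>0$ and $m\ge p^{1/\eta}n$.

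\medskip\noindent\emph{Every set meets many edges.}
Let $S\subset U$ have size $s$, where $1\le s<m$. By maximality and Bernoulli's inequality $(1+y)^\eta\le1+\eta y$,
\[
e(U\setminus S)\le\rho\binom{m-s}2\Bigl(1+\frac s{m-s}\Bigr)^{\eta}
\le\rho\binom{m-s}2+\frac{\eta ds}2 .
\]
(The first inequality reads $0\le0$ when $m-s=1$.) Since $\binom m2-\binom{m-s}2=s(m-1)-\binom s2$, it follows that
\begin{equation}\label{key}
e(U)-e(U\setminus S)\ \ge\ ds\Bigl(1-\frac\eta2-\frac{s-1}{2(m-1)}\Bigr).
\end{equation}

The case $s=1$ says that every degree in $G[U]$ is at least $d-\eta d/2$. Define the \emph{excess} of $v\in U$ to be $x(v)=\max\{\deg_{G[U]}(v)-d,\,0\}$. The total excess above the average equals the total deficit below it, and at most $m-1$ degrees are below the average. Therefore
\begin{equation}\label{excess}
\sum_{v\in U}x(v)\le\frac{\eta d(m-1)}2 .
\end{equation}

\noindent\emph{Deleting vertices.}
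Starting from $G[U]$, repeatedly delete any vertex whose current degree lies outside $[(1-t)d,(1+t)d]$. Deleting $v$ removes at most
\[
(1-t)d+2x(v)
\]
edges. This is clear if its degree is too small. If its degree is too large, then $x(v)>td$, and we remove at most $d+x(v)<(1-t)d+2x(v)$ edges.

Let $s=\lceil t(m-1)\rceil$, so that $1\le s<m$ and $s-1<t(m-1)\le s$. Suppose that the process lasts at least $s$ steps, and let $S$ consist of the first $s$ deleted vertices. By \eqref{key} and \eqref{excess},
\[
ds\Bigl(1-\frac\eta2-\frac t2\Bigr)\le e(U)-e(U\setminus S)\le(1-t)ds+\eta d(m-1)\le ds\Bigl(1-t+\frac\eta t\Bigr).
\]
Thus $t/2\le\eta/2+\eta/t=t^2/6+t/3$, which is false because $0<t<1$.

So the process stops after at most $s-1<tm$ steps. It leaves an induced subgraph on more than $(1-t)m\ge\frac23p^{27/\eps^2}n$ vertices, with all degrees in $[(1-t)d,(1+t)d]$. Finally, $\frac{1+t}{1-t}\le1+3t=1+\eps$, since $t\le\frac13$.
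\end{proof}

\begin{proof}[Proof of (b)]
Let $a=\eps^2/28$. If the density is at least $n^{-a}$, then (a) gives a $(1+\eps)$-nearly regular induced subgraph on at least $\frac23n^{1/28}\ge\frac12n^a$ vertices. Otherwise the average degree is below $n^{1-a}$. Tur\'an's theorem then gives an independent set, which is regular, of size at least $n/(n^{1-a}+1)\ge\frac12n^a$.
\end{proof}

Taking $a=\eps^2/41$ instead also recovers the stronger dichotomy of \cite[Remark~2]{AKS}. Every $n$-vertex graph has either an independent set of size at least $\frac12n^{\eps^2/41}$, or a $(1+\eps)$-nearly regular induced subgraph on at least $\frac23n^{14/41}\ge\frac23n^{1/3}$ vertices.

\section{Proof of Theorem \ref{upper}}

The idea is to give each vertex an exactly uniform number of neighbours in every fixed set of earlier vertices.

\begin{proof}
Let $X_{j,i}$, for $1\le i\le j\le n$, be independent and uniform on $[0,1]$. Define a graph on $\{1,\dots,n\}$ by joining $j$ to $i<j$ when $X_{j,i}<X_{j,j}$. Call $(X_{j,1},\dots,X_{j,j})$ the \emph{row} of $j$. It determines the edges from $j$ to earlier vertices.

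Fix $U=\{u_1<\dots<u_k\}$, and let $b_r$ be the number of neighbours of $u_r$ among $u_1,\dots,u_{r-1}$. Then $b_r+1$ is the rank of $X_{u_r,u_r}$ among the $r$ numbers $X_{u_r,u_1},\dots,X_{u_r,u_r}$. By symmetry, $b_r$ is uniform on $\{0,\dots,r-1\}$.

Reveal the rows of $u_k,u_{k-1},\dots,u_1$ in this order. The first row determines the degree $D$ of $u_k$ in $U$. For $r<k$, the edges from $u_r$ to $u_{r+1},\dots,u_k$ are known before the row of $u_r$ is revealed, and $b_r$ is independent of everything revealed so far. So $u_r$ has degree $D$ in $U$ with conditional probability at most $1/r$. Hence
\[
\Pr(U\text{ induces a regular graph})\le\frac1{(k-1)!}.
\]
The expected number of regular induced subgraphs of order $k$ is therefore at most
\[
T_k:=\frac{n^k}{k!\,(k-1)!}\le\frac1{2\pi}\Bigl(\frac{\ee^2n}{k^2}\Bigr)^k .
\]
For $k\ge\ee\sqrt n$ we have $T_k\le\frac1{2\pi}$ and $T_{k+1}/T_k=\frac n{k(k+1)}<\frac12$. Thus $\sum_{k\ge\ee\sqrt n}T_k\le1/\pi<1$, and some outcome has no regular induced subgraph of order at least $\ee\sqrt n$.
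\end{proof}

\section{Comparison with earlier proofs, and credit}

\paragraph{The lower bound.}
The proof of (A) and (B) in \cite{AKS} rests on three lemmas.
\begin{itemize}
\item Lemma 2.3 is an iterated density increment, which controls the density of all large subsets. We replace it by a single maximization, which also controls the minimum degree.
\item Lemma 2.4 bounds the number of edges leaving a small set, in order to handle vertices of high degree. It adds a random set and compares two expansions in powers of $\sqrt\eps$. We need no such lemma, because \eqref{excess} follows at once from the minimum degree.
\item Lemma 2.5 removes vertices of high and low degree in two separate stages, with another comparison of expansions. We use one deletion rule and one count.
\end{itemize}
Our argument has no random sampling and no asymptotic error terms. The single inequality \eqref{key} gives both the bound on the excess and the bound on the number of deletions.

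The general plan of passing to a denser subgraph and then deleting vertices comes from \cite{AKS}, as does the use of Tur\'an's theorem for sparse graphs. Maximizing a size-weighted density is a known device. It was used to obtain expansion by Koml\'os and Szemer\'edi \cite{KS} and by Tomon \cite{To}, and to find super-regular pairs by Csaba \cite{Cs}.

\paragraph{The upper bound.}
The proof of (C) in \cite{AKS} combines an anticoncentration estimate, Chernoff's inequality, and a case distinction according to how spread out the vertex set is. The simpler proof in \cite{DM} uses the asymptotic enumeration of regular graphs, a tail bound, a Gaussian integral and a numerical optimization. The exact uniformity of $b_r$ makes all of these unnecessary.

The use of an inhomogeneous random graph goes back to Bollob\'as. Vertex-by-vertex exposure appears in \cite{AKS}, and random vertex weights appear in \cite{DM}. Our change is to let the probability of an edge depend only on the weight $X_{j,j}$ of its later endpoint. The rank argument for uniformity is Bayes's billiard-table argument \cite{Ba}.

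\end{document}
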